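\documentclass{amsart}
\usepackage{amssymb,amsmath,amsthm,hyperref}
\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}
\renewcommand{\thethm}{\Alph{thm}}
\newtheorem{lemma}{Lemma}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newtheorem{remark}{Remark}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\CP}{\mathbb{CP}^2}
\newcommand{\CPb}{\overline{\mathbb{CP}}{}^2}
\newcommand{\SxS}{S^2\times S^2}

\begin{document}

\title[Exotic unknots in $\CP\#2\CPb$]{Smoothly knotted and topologically unknotted 2-spheres in $\CP\#2\CPb$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\maketitle

\emph{Abstract}: We show that $m\CP\# n\CPb$ contains infinitely many topologically unknotted and pairwise smoothly inequivalent 2-spheres whenever $m$ and $n$ are distinct positive integers. This includes ambient manifolds with $b^+=1$, the smallest being $\CP\#2\CPb$. When $\min(m,n)$ is odd, the spheres are distinguished by symplectic structures on the double covers of the 4-manifolds obtained by surgery along them.

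\section{Introduction and main results}

Manifolds are oriented, and manifolds and embeddings are smooth, unless we say otherwise. Two 2-spheres in a 4-manifold $X$ are \emph{equivalent} if a diffeomorphism of $X$ carries one onto the other. A 2-sphere is \emph{unknotted} if it bounds an embedded 3-ball. It is \emph{topologically unknotted} if an ambient topological isotopy carries it to an unknotted one. The smooth unknotting conjecture predicts that these two notions agree in $S^4$. For nonorientable surfaces the analogous statement fails by work of Finashin--Kreck--Viro \cite{FKV} and Miyazawa \cite{Miyazawa}; see also Baraglia \cite{Baraglia}. Hoffman--Sunukjian \cite{HS} found smoothly knotted and topologically unknotted 2-tori in larger 4-manifolds.

The first such 2-spheres in closed 4-manifolds are due to Torres \cite[Theorem A]{Torres}. They lie in $X\#\SxS$, where $X$ is simply connected and symplectic and contains a suitable 2-torus with simply connected complement. The same paper indicates how to obtain examples in $2\CP\#n\CPb$, which reach $n=3$ with the building blocks of Akhmedov--Park \cite{AP}. Further examples and extensions to 2-links appear in \cite{Torres2,BBMT}. In Torres' theorem the ambient manifold has even $b^+$. This is tied to the method: surgery along the sphere gives a 4-manifold with $b_1=1$, and its Seiberg--Witten moduli spaces are even dimensional only when $b^+$ is even. We know of no earlier example in a closed simply connected 4-manifold with $b^+=1$ or with $b_2\leq 4$.

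\begin{thm}\label{A}
Let $m$ and $n$ be distinct positive integers, and let $X=m\CP\#n\CPb$ have its standard smooth structure. There is an infinite set $\{S_i: i\in\N\}$ of nullhomotopic 2-spheres embedded in $X$ with the following properties.

$\bullet$ Every $S_i$ is topologically unknotted.

$\bullet$ The exteriors of the $S_i$ are pairwise non-diffeomorphic, so the spheres are pairwise inequivalent. No $S_i$ is contained in an embedded 4-ball, and in particular none is unknotted.

$\bullet$ Surgery along the $S_i$ yields pairwise non-diffeomorphic 4-manifolds that are homeomorphic to $X\#S^1\times S^3$.
\end{thm}

Since $\CP\#2\CPb\cong\CPb\#\SxS$, the conclusion of Torres' theorem on 2-spheres holds for the definite manifold $\CPb$. The smooth part of Theorem \ref{A} comes from the next criterion. We write $E(\gamma)$ for the result of gluing $T^2\times D^2$ to a 4-manifold $E$ with boundary $T^3$ so that the primitive loop $\gamma$ bounds a disk.

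\begin{thm}\label{B}
Let $E$ be a compact 4-manifold with boundary $T^3$ and odd intersection form, such that $\pi_1E\cong\Z$ is generated by a loop $\gamma\subset\partial E$. Suppose that a connected finite cover $\widetilde E$ of $E$ is the exterior of a Lagrangian torus in a closed symplectic 4-manifold, and that the Lagrangian push-off of this torus carries a loop that is nonzero in $H_1(\widetilde E)$. Then $E(\gamma)\#\SxS$ contains infinitely many nullhomotopic 2-spheres with knot group $\Z$ and pairwise non-diffeomorphic exteriors, none of which lies in a 4-ball.
\end{thm}

For the trivial cover this is essentially the mechanism of \cite{HS,Torres}, and we use it when $m<n$ and $m$ is even. For odd $m$ we use a double cover. It is the exterior of a rim torus in the symplectic sum of $(Z,\omega)$ and $(Z,-\omega)$ along a surface of genus two, and the deck transformation exchanges the two summands. In the cover the torus is nullhomologous, but its Lagrangian framing differs from its nullhomologous framing.

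Several ingredients have precedents. The difference between the two framings was studied by Fintushel--Stern \cite{FS}. Double covers detect exotic structures in \cite{FKV,LLP,BSS}. Our genus two surface is a variant of that of Akhmedov--Park \cite{AP}, and the Luttinger surgeries that increase $m$ follow \cite{AP,BK}. Changing the sign of a symplectic form on a torus to produce a second canonical class goes back to McMullen--Taubes \cite{MT}. The diffeomorphism types are identified with the methods of Moishezon \cite{Moishezon} and Mandelbaum \cite{Mandelbaum}; see also \cite{Gompf2,BS}. The splitting theorem of Hambleton--Teichner \cite{HT} does not apply when $m\leq2$, and there we compute the equivariant intersection forms directly.

Our construction does not reach the case $m=n$ or any definite manifold. In particular, we do not settle the question for $\SxS$ or $S^4$.

Section \ref{tools} contains the cut-and-paste, symplectic and algebraic lemmas, followed by the building blocks. Theorems \ref{B} and \ref{A} are proved in Section \ref{proofs}.

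\section{Tools and building blocks}\label{tools}

\subsection{Surgeries along loops}
Let $N_{\gamma_1,\dots,\gamma_k}$ denote the result of surgery on disjoint framed loops in a 4-manifold $N$. We use two standard facts; cf. \cite[Section 5.2]{GS}.

\begin{itemize}
\item[(L1)] Homotopic loops are isotopic. Hence one of the loops may be replaced, with a suitable framing, by any loop that is homotopic to it after the other surgeries have been performed.
\item[(L2)] Suppose that $w_2(N)$ is nonzero on $\pi_2N$. Then $N_\gamma$ does not depend on the framing, because dragging $\gamma$ across a sphere on which $w_2\neq0$ changes the framing. If $\gamma$ is nullhomotopic, then $N_\gamma\cong N\#\SxS$.
\end{itemize}
Fact (L2) applies if $N$ has a $\CPb$ summand. It also applies if $\pi_1N$ is trivial or infinite cyclic and the intersection form is odd, since $\pi_2N\to H_2(N)$ is then onto.

\begin{lemma}[cf. \cite{Moishezon,Mandelbaum}]\label{circle}
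Let $S^1\times Y\subset N$, where $Y$ is a compact connected 3-manifold with nonempty boundary, and let $\gamma=S^1\times\{pt\}$. Let $\widehat N$ be obtained by replacing $S^1\times Y$ with $D^2\times\partial Y$. The following hold for suitable framings.
\begin{enumerate}
\item[(a)] If $Y$ is a handlebody of genus $g$, then $N_\gamma$ is obtained from $\widehat N$ by surgery on the boundaries of $g$ meridian disks of $Y$.
\item[(b)] If $Y=\Sigma_g\times I$ and $\widehat N=N_1\sqcup N_2$, then $N_\gamma$ is obtained from $N_1\#N_2$ by surgery on $2g$ loops $x_1x_2^{-1}$. Here $x$ runs over a standard set of generators of $\pi_1\Sigma_g$, and $x_i$ is its copy in $N_i$.
\item[(c)] If $Y=\Sigma_g\times I$ and a loop $\delta$ meets $S^1\times Y$ in one arc $\{pt\}\times I$, then $N_{\gamma,\delta}$ is obtained from $\widehat N$ by surgery on $2g$ loops.
\end{enumerate}
\end{lemma}

\begin{proof}
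Let $Y^\circ$ be $Y$ minus an open ball. Attaching $D^2\times Y^\circ$ to $\widehat N\times I$ along $D^2\times\partial Y$ gives a cobordism from $\widehat N$ to $N_\gamma$. Its handles correspond to those of $Y^\circ$ relative to $\partial Y$. In (a) there are $g$ two-handles. In (b) and (c) there are one 1-handle and $2g$ two-handles. In (c), the 2-handle attached along $\delta$ cancels the 1-handle.
\end{proof}

A subgroup of a nilpotent group that surjects onto the abelianization is the whole group. We use this repeatedly. In particular, a nilpotent group with cyclic abelianization is cyclic.

\begin{lemma}\label{star}
Let $N$ be closed with odd signature, nilpotent fundamental group and $H_1(N)\cong\Z^2$. Surgery on two loops that represent a basis of $H_1(N)$ gives a simply connected manifold $N^*$, which is independent of the loops and their framings. Surgery on three loops that generate $H_1(N)$ gives $N^*\#\SxS$.
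\end{lemma}

\begin{proof}
If $\gamma_1,\gamma_2$ represent a basis, then $\pi_1N_{\gamma_1}\cong\Z$. By (L1) and (L2) we may replace $\gamma_2$ by any framed loop in a class $\pm[\gamma_2]+k[\gamma_1]$, and symmetrically. These moves generate $GL_2(\Z)$. Given three loops, (L1) realizes elementary operations on their classes. We may therefore assume that two of them represent a basis, and (L2) applies to the third.
\end{proof}

\subsection{Torus surgeries and 2-spheres}

\begin{definition}
A compact 4-manifold $E$ is \emph{admissible} if $\partial E=T^3$, the group $\pi_1E$ is infinite cyclic, the map $\theta:H_1(\partial E)\to\pi_1E=\Z$ is onto, and some class in $H_2(E)$ has odd square. We write $K=\ker\theta\cong\Z^2$.
\end{definition}

If $\theta(\gamma)=\pm1$, then $E(\gamma)$ is simply connected and $H_2(E)\to H_2(E(\gamma))$ is onto. The last condition in the definition therefore follows from the others when $E$ has odd signature. If $\alpha\in K$ is primitive, then $\pi_1E(\alpha)\cong\Z$.

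\begin{lemma}\label{twin}
Let $E$ be admissible. For every primitive $\alpha\in K$ and every $\gamma$ with $\theta(\gamma)=\pm1$, there is a diffeomorphism
\begin{equation}\label{twineq}
E(\alpha)_\gamma\cong E(\gamma)\#\SxS .
\end{equation}
This manifold is independent of $\alpha$ and $\gamma$, and we denote it by $X(E)$.
\end{lemma}

\begin{proof}
The classes $\gamma$ and $\alpha$ extend to a basis of $H_1(\partial E)$. So the filling in $E(\alpha)$ is the product of $\gamma$ with a solid torus whose meridian is $\alpha$. Lemma \ref{circle}(a) gives $E(\alpha)_\gamma\cong E(\gamma)_\alpha$, and (L2) gives (\ref{twineq}). The right side does not involve $\alpha$. The left side is independent of $\gamma$ by (L1) and (L2).
\end{proof}

Let $S_\alpha\subset X(E)$ be the belt sphere of the surgery on $\gamma\subset E(\alpha)$. Its exterior is $E(\alpha)\setminus\nu(\gamma)$, whose fundamental group is infinite cyclic. Hence $S_\alpha$ is nullhomologous, and it is nullhomotopic by the Hurewicz theorem.

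\subsection{Two symplectic structures on a filling}

\begin{lemma}\label{symp}
Let $C$ be the exterior of a Lagrangian torus in a closed symplectic 4-manifold. Let $\alpha\in H_1(\partial C)$ be primitive and nullhomologous in $C$. Suppose that the coefficient $p$ of the meridian in $\alpha$, with respect to the Lagrangian framing, is nonzero. Then $C(\alpha)$ has symplectic forms $\omega_+$ and $\omega_-$, both inducing the given orientation, with
\begin{equation}\label{chern}
c_1(\omega_+)-c_1(\omega_-)=\pm2(|p|-1)\,PD[R].
\end{equation}
Here $R$ is the core torus of the filling, and $[R]$ is primitive.
\end{lemma}

\begin{proof}
A surface in $C$ bounded by $\alpha$, capped off with a meridian disk of the filling, meets $R$ once. So $[R]$ is primitive.

Choose Weinstein coordinates with $\omega=d\xi_1\wedge dq_1+d\xi_2\wedge dq_2$ and $\xi_1+i\xi_2=re^{i\phi}$, where the angles $q_j$ have period $2\pi$. We may choose the basis of the torus and the sign of $\alpha$ so that $\alpha=a\partial_{q_1}+p\partial_\phi$ with $p>0$. A collar of $\partial C$ is $T^3\times[r_0,r_1]$. The filling together with this collar is
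\[
U=\big(T^3\times[0,r_1]\big)/\!\sim\ \cong\ T^2\times D^2,
\]
where the $\alpha$-circles are collapsed at $r=0$.

The closed forms $\zeta=dq_1-\frac ap\,d\phi$ and $dq_2$ vanish on $\alpha$, so they are smooth on $U$. The form $r\,dr\wedge d\phi$ is also smooth on $U$, and its product with $\zeta\wedge dq_2$ is a volume form. The class of $\zeta\wedge dq_2$ on $\partial C$ is Poincar\'e dual to a multiple of $\alpha$. Since $\alpha$ bounds in $C$, there is a closed 2-form $\eta$ on $C$ that equals $\zeta\wedge dq_2$ on the collar. The form $\omega_\epsilon=\omega+\epsilon\eta$ is symplectic on $C$ for small $|\epsilon|$.

For $\epsilon\neq0$, put $\vartheta_1=\zeta+\epsilon^{-1}d\xi_2$ and $\vartheta_2=dq_2-\epsilon^{-1}d\xi_1$. On the collar,
\begin{equation}\label{form}
\omega_\epsilon=\epsilon\,\vartheta_1\wedge\vartheta_2+h\,r\,dr\wedge d\phi,
\qquad h=-\frac1\epsilon+\frac{a\cos\phi}{pr}.
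\end{equation}
For small $|\epsilon|$, the function $h$ has the sign of $-\epsilon$. Extend $\xi_1$, $\xi_2$ and $h$ over $U$ as functions of $(r,\phi)$ that are constant near $r=0$, keeping $h$ nowhere zero. Then (\ref{form}) defines a closed form on $U$ with square $2\epsilon h\,\zeta\wedge dq_2\wedge r\,dr\wedge d\phi\neq0$. Fix a small $\epsilon>0$ and let $\omega_\pm$ be the resulting extensions of $\omega_{\pm\epsilon}$.

On the collar, the frame $(\partial_{q_1},\partial_{\xi_2})$ spans a Lagrangian plane field for every $\omega_s$ with $|s|\leq\epsilon$. It trivializes the complex determinant lines continuously in $s$. So the relative first Chern classes of $\omega_+$ and $\omega_-$ on $C$ agree.

On $U$, the plane field $\mathcal V=\langle\partial_{q_1},\partial_{q_2}\rangle$ is symplectic and is trivialized by $\partial_{q_1}$. The relative Chern class is therefore the Euler class of $TU/\mathcal V$ relative to $\partial_{\xi_2}$, where $TU/\mathcal V$ is oriented by $h\,r\,dr\wedge d\phi$. A meridian disk $D$ of $U$ is transverse to $\mathcal V$, and $\partial D$ winds $p$ times in the $\xi$-plane. Thus $\partial_{\xi_2}$ gives a vector field along $\partial D$ of index $1-p$. The relative Chern number on $D$, oriented by $r\,dr\wedge d\phi$, is $\operatorname{sign}(h)(1-p)$. Since $h$ has opposite signs for $\omega_+$ and $\omega_-$, we obtain (\ref{chern}).
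\end{proof}

\subsection{Equivariant intersection forms}
Let $\Lambda=\Z[t^{\pm1}]$. Finitely generated projective $\Lambda$-modules are free \cite{Swan}. If $M$ is closed with $\pi_1M=\Z$, then $H_2(M;\Lambda)$ is free of rank $b_2(M)$ and carries a nonsingular Hermitian form $\lambda_M$. We call $\lambda_M$ \emph{extended} if it is isometric to $Q\otimes\Lambda$ for an integral form $Q$. We quote two results.

\begin{itemize}
\item[(T1)] If $b_2(M)-|\sigma(M)|\geq6$, then $\lambda_M$ is extended \cite{HT}.
\item[(T2)] Let two 2-spheres in a closed simply connected 4-manifold $X$ have knot group $\Z$. An isometry between the $\Lambda$-intersection forms of their exteriors induces an isometry of $H_2(X)$. If the latter is the identity, the spheres are topologically isotopic \cite[Theorem 1.4]{CP}.
\end{itemize}
Removing a generating loop from $M$ does not change $\lambda_M$, and every isometry of $H_2(X)$ extends to $H_2(X)\otimes\Lambda$. So (T2) shows that \emph{$S_\alpha$ is topologically unknotted whenever $\lambda_{E(\alpha)}$ is extended}.

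\begin{lemma}\label{isotropic}
Let $M$ be closed with $\pi_1M=\Z$. Let $\Sigma_1,\dots,\Sigma_k\subset M$ be disjoint closed connected surfaces of square zero whose fundamental groups map trivially to $\pi_1M$. Suppose that $H_1(M\setminus\bigcup\Sigma_i;\Lambda)$ has rank $r$ and projective dimension at most one. If $b_2(M)=2(k-r)+1$, then $\lambda_M$ is extended.
\end{lemma}

\begin{proof}
The $\Sigma_i$ define isotropic and mutually orthogonal classes in $P=H_2(M;\Lambda)$. Intersecting with them gives an exact sequence
\[
P\xrightarrow{\ \varphi\ }\Lambda^k\longrightarrow H_1\big(M\setminus\textstyle\bigcup\Sigma_i;\Lambda\big)\longrightarrow0 .
\]
The image of $\varphi$ is projective of rank $k-r$. Hence $\ker\varphi$ is a direct summand of $P$, and $I=(\ker\varphi)^\perp$ is a direct summand of rank $k-r$. Over $\Q(t)$ it is spanned by the $\Sigma_i$, so it is totally isotropic.

A basis of $I$ and a set of dual vectors span a nonsingular summand with matrix $\left(\begin{smallmatrix}0&1\\1&A\end{smallmatrix}\right)$. Every Hermitian matrix over $\Lambda$ has the form $B+B^*+A_0$ with $A_0$ integral and diagonal. Adding elements of $I$ to the dual vectors thus replaces $A$ by $A_0$. The orthogonal complement has rank one, so it is $\langle\pm1\rangle$.
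\end{proof}

\begin{lemma}\label{transfer}
Let $E$ be admissible with odd signature, and let $\alpha,\beta\in K$ be primitive and congruent modulo $2K$. If $\lambda_{E(\alpha)}$ is extended, then so is $\lambda_{E(\beta)}$.
\end{lemma}

\begin{proof}
We work inside the Hermitian space $H_2(E;\Q(t))=H_2(E,\partial E;\Q(t))$. Let $P_0$ be the image of $H_2(E;\Lambda)$. We have $H_1(E;\Lambda)=0$, and $H_0(E;\Lambda)=\Z$ has projective dimension one. By duality and universal coefficients, $P_0^*=H_2(E,\partial E;\Lambda)$ is the dual lattice of $P_0$. The boundary map identifies $P_0^*/P_0$ with $H_1(\partial E;\Lambda)=K$. The infinite cyclic cover of a filling $T^2\times D^2$ is homotopy equivalent to a circle. It follows that, for each primitive $\beta\in K$, the lattice $P_\beta=H_2(E(\beta);\Lambda)$ is the preimage of $\Z\beta$ in $P_0^*$.

Now let $P_\alpha=Q\otimes\Lambda$, and identify $Q$ with $H_2(E(\alpha))$ by setting $t=1$. The core torus of the filling gives a primitive isotropic vector $e\in Q$. Choose $f\in Q$ with $e\cdot f=1$. The complement of $\langle e,f\rangle$ has odd signature, so it contains a vector of odd square. After adding to $f$ this vector if necessary, and a multiple of $e$, we may assume $f\cdot f=0$. Write $Q=\langle e,f\rangle\oplus Q'$.

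By the exact sequence of $(E(\alpha),E)$, the lattice $P_0$ consists of the elements of $P_\alpha$ that are orthogonal to $e$ at $t=1$. With $e'=e/(1-t)$, this gives
\[
P_0^*=\Lambda e'\oplus\Lambda f\oplus(Q'\otimes\Lambda),\qquad
P_0=(1-t)(\Lambda e'\oplus\Lambda f)\oplus(Q'\otimes\Lambda).
\]
Thus $e',f$ give a basis of $K$ in which $\alpha=\pm f$.

We have $\lambda(e',f)=1/(1-t)$, and $(1+t)/(1-t)$ changes sign under $t\mapsto t^{-1}$. Hence the two maps
\[
f\mapsto f+(1+t)e'\qquad\text{and}\qquad e'\mapsto e'+(1+t^{-1})f,
\]
each fixing the other basis vector and $Q'$, are isometries of $P_0^*$ that preserve $P_0$. They act on $K$ by $\left(\begin{smallmatrix}1&2\\0&1\end{smallmatrix}\right)$ and $\left(\begin{smallmatrix}1&0\\2&1\end{smallmatrix}\right)$. Together with $-1$, these matrices generate the level two congruence subgroup of $SL_2(\Z)$. That group is transitive on the primitive vectors in each class modulo $2$. So an isometry carries $P_\alpha$ to $P_\beta$.
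\end{proof}

\subsection{A genus two surface in a blown-up nilmanifold}\label{nil}

\begin{definition}
A \emph{good pair} $(Z,F)$ consists of a closed symplectic 4-manifold $Z$ of signature $-1$ and a symplectic surface $F\subset Z$ of genus two and square zero, subject to two conditions on the exterior $V$ of $F$.
\begin{enumerate}
\item The group $\pi_1V$ is nilpotent, and the meridian of $F$ is nullhomologous in $V$.
\item There is a standard symplectic basis of curves $c_1,d_1,c_2,d_2$ on $F$ such that $c_1,c_2$ give a basis of $H_1(V)\cong\Z^2$, while $d_1,d_2$ are nullhomologous in $V$.
\end{enumerate}
\end{definition}

Let $e_1,e_2,e_3$ be the standard basis of $H_1(T^3)$, with coordinates $x,y,z$. Define $\Psi\in SL_3(\Z)$ by
\[
\Psi e_1=e_1+e_2,\qquad\Psi e_2=e_2+e_3,\qquad\Psi e_3=e_3,
\]
and let $N_\Psi=(T^3\times\R)/\big((w,s+1)\sim(\Psi w,s)\big)$. Its fundamental group is nilpotent. The group $H_1(N_\Psi)\cong\Z^2$ has basis $e_1,a$, where $a$ is the section through the origin. Put $Z_0=N_\Psi\#\CPb$.

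\begin{lemma}\label{block}
There is a good pair $(Z_0,F)$ with $[c_1]=a$ and $[c_2]=a+e_1$.
\end{lemma}

\begin{proof}
Choose a smooth family of constant 1-forms $\eta_s$ on $T^3$ with $\eta_s(e_3)=1$, $\eta_{s+1}=\Psi^*\eta_s$ and $\eta_0=dz-\frac12dy$. Then $dx\wedge dy+\eta_s\wedge ds$ is a symplectic form on $N_\Psi$. The tori
\[
A=\{x=y=0\},\qquad B=\{y=2z,\ s=0\}
\]
are symplectic of square zero, and they meet symplectically orthogonally in two points. Resolve one point and blow up the other. This gives a symplectic surface $F\subset Z_0$ of genus two and square $4-4=0$. Let $V$ be its exterior and $\mu$ its meridian, based near the resolved point.

We claim that $\mu$ is central in $\pi_1V$. Near each of the two points, the local complement of $F$ has cyclic fundamental group generated by a meridian. So $G=\pi_1(N_\Psi\setminus(A\cup B))$ surjects onto $\pi_1V$, and the meridians of $A$ and $B$ at the resolved point both map to $\mu$. Let $G_0\subset G$ be generated by the loops in the normal circle bundles of $A\setminus B$ and of $B\setminus A$, based at that corner. The image of $G_0$ commutes with $\mu$, so it suffices to prove $G_0=G$.

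Let $J=T^3\setminus\{x=y=0\}$. The map $y-2z$ fibers $J$ over the circle, with connected fiber $B^\circ=B\setminus A$. Thus $\pi_1B^\circ$ is the kernel of the induced surjection $\rho:\pi_1J\to\Z$. The space $N_\Psi\setminus(A\cup B)$ is the mapping torus of $J$ with $B^\circ$ removed from one level, and $J\setminus B^\circ\simeq B^\circ$. Hence $G$ is generated by $\pi_1J$ and a stable letter, which conjugates $\pi_1B^\circ$ into $\pi_1J$ by $\Psi^{\pm1}$.

The subgroup $G_0$ contains $\pi_1B^\circ$. It also contains the stable letter and a loop of class $e_3$, since both can be chosen parallel to $A$. Now $B^\circ$ carries $e_1$, and
\[
\rho(e_3)=-2,\qquad\rho(\Psi e_1)=1,\qquad\rho(\Psi^{-1}e_1)=-3 .
\]
So $G_0$ contains $\pi_1J$, and the claim follows. Since $\pi_1V/\langle\mu\rangle=\pi_1N_\Psi$, the group $\pi_1V$ is nilpotent.

The torus $\{z=0,\ s=\frac12\}$ meets $F$ once, so $\mu$ is nullhomologous and $H_1(V)=H_1(N_\Psi)$. The two handles of $F$ carry the classes $e_1,\,2e_2+e_3$ and $a,\,e_3$. Thus $H_1(F)\to H_1(V)$ is onto and has Lagrangian kernel. The required curves exist because every symplectic basis of $H_1(F)$ is realized by a standard system of curves.
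\end{proof}

Set $R_m=\CPb\#m(\SxS)$. For $m\geq1$ we have $R_m\cong m\CP\#(m+1)\CPb$.

\begin{lemma}\label{base}
For either orientation of $N_\Psi$, there is a diffeomorphism $(N_\Psi\#\CPb)^*\cong R_1$.
\end{lemma}

\begin{proof}
Use the loops $e_1$ and $a$, and apply Lemma \ref{circle}(c) to a neighborhood of a fiber $T^3$. Cutting along this fiber and filling gives $T^3\times I$ filled along $e_1$ and $\Psi e_1$. These classes span a direct summand of rank two, so the result is $S^1\times S^3$. Therefore $(N_\Psi\#\CPb)^*$ is obtained from $S^1\times S^3\#\CPb$ by surgery on two loops that generate the fundamental group. By (L1) and the Euclidean algorithm, we may take one to be $S^1\times\{pt\}$ and the other to be nullhomotopic. Now apply (L2).
\end{proof}

\subsection{Four Lagrangian tori in $F\times T^2$}\label{four}
Let $u,v$ be the coordinate circles of $T^2$, and let $c_i'\subset F$ be parallel to $c_i$. The product $W=F\times T^2$ contains the following disjoint Lagrangian tori $T_i$, with meridians $\mu_i$ and surgery curves $\ell_i$.
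\begin{equation}\label{table}
\begin{array}{c|cccc}
i&1&2&3&4\\ \hline
T_i&c_1\times v&c_2\times u&c_1'\times u&c_2'\times v\\
\ell_i&v&u&c_1&c_2\\
\mu_i&[d_1,u]&[d_2,v]&[d_1,v]&[d_2,u]
\end{array}
\end{equation}
We use the same letters for based loops that are parallel to the named curves and disjoint from them. The last row holds up to conjugation and inversion in the complement of the four tori. Indeed, the product of the two indicated loops meets $T_i$ once and misses the other three.

Luttinger surgery on $T_i$ is the filling along $\mu_i+\ell_i$. It preserves the existence of a symplectic form, which is unchanged away from $T_i$ \cite{ADK}. A superscript will list the tori on which this surgery has been performed, as in $W^{123}$.

Given a good pair $(Z,F)$, form the symplectic sum \cite{Gompf}
\[
\mathcal A=Z\#_F(F\times T^2)
\]
along a fiber over a point away from $u\cup v$. A nearby fiber survives in $\mathcal A$, and we again call it $F$.

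\begin{lemma}\label{groups}
The meridians $\mu_i$ are nullhomotopic in $\mathcal A\setminus(F\cup T_1\cup\dots\cup T_4)$. The pair $(\mathcal A^{12},F)$ is good, with the same curves $c_i,d_i$. After surgery on any three of the tori, the exterior of the remaining torus $T_i$ is admissible, with fundamental group generated by $\ell_i$. Removing $F$ from this exterior does not change its fundamental group.
\end{lemma}

\begin{proof}
The exterior of $F$ in $\mathcal A$ is $V\cup(F\times\Sigma)$, where $\Sigma$ is a torus with two boundary components. Put $\Gamma=\pi_1V$. Let $F_0\subset F$ be the four-holed sphere obtained by removing annuli that contain $c_1\cup c_1'$ and $c_2\cup c_2'$. It carries a basis of $H_1(V)$, so $\pi_1F_0\to\Gamma$ is onto.

The product $F_0\times\Sigma$ misses the four tori. Hence $u$ and $v$ commute with the image of $\Gamma$ in their complement. That image contains $d_1$ and $d_2$, so all $\mu_i$ are trivial by (\ref{table}). The complement therefore has fundamental group
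\begin{equation}\label{group}
\pi_1\big(V\cup(F\times\Sigma)\big)=(\Gamma\times\pi_1\Sigma)/\langle\!\langle\mu\,\partial\rangle\!\rangle,
\end{equation}
where $\partial$ is the glued boundary circle of $\Sigma$. Surgery on $T_i$ adds the relation $\ell_i=1$.

Killing $u$ and $v$ in (\ref{group}) leaves $\Gamma$, and the new meridian of $F$ becomes $\mu^{\pm1}$. Killing any three of $u,v,c_1,c_2$ leaves an infinite cyclic group generated by the fourth, in which the meridian of $F$ is trivial. The signature is $-1$ throughout by Novikov additivity.
\end{proof}

Starting with Lemma \ref{block}, define inductively
\[
\mathcal A_h=Z_{h-1}\#_F(F\times T^2),\qquad Z_h=\mathcal A_h^{12}\qquad(h\geq1).
\]
Each $(Z_h,F)$ is a good pair, and $\chi(Z_h)=4h+1$.

\section{Proofs of the main results}\label{proofs}

\subsection{Proof of Theorem \ref{B}}\label{proofB}
Each primitive $\alpha\in K$ lifts to $\partial\widetilde E$, where it is primitive and bounds in $\widetilde E$. Let $p(\alpha)$ be the coefficient of the meridian of the Lagrangian torus in this lift. The resulting homomorphism $p:K\to\Z$ is nonzero. Otherwise $K$ would be the first homology of the Lagrangian push-off, contrary to the hypothesis. We prove the following more precise statement.

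\smallskip
\noindent$(\ast)$ \emph{Every set of primitive classes in $K$ on which $|p|$ is unbounded contains an infinite subset for which the manifolds $E(\alpha)$ are pairwise non-diffeomorphic. For this subset, the spheres $S_\alpha\subset X(E)$ have pairwise non-diffeomorphic exteriors, and none lies in a 4-ball.}
\smallskip

Let $p(\alpha)\neq0$. By Lemma \ref{symp}, the cover $\widetilde E(\alpha)$ of $E(\alpha)$ is symplectic. It has $b_1=1$, so $b^+$ is even and positive. For a closed 4-manifold with $b^+\geq2$, the set of Seiberg--Witten basic classes is a finite invariant of the oriented diffeomorphism type. It is empty if the manifold has an $\SxS$ summand \cite{Witten}, \cite[Section 2.4]{GS}. It contains the first Chern class of every symplectic form that induces the given orientation \cite{Taubes}.

By (\ref{chern}), two basic classes of $\widetilde E(\alpha)$ differ by a class of divisibility $2(|p(\alpha)|-1)$ when $|p(\alpha)|>1$. These covers therefore realize infinitely many oriented diffeomorphism types, and hence infinitely many unoriented ones. The group $\Z$ has a unique subgroup of each finite index, so the same holds for the manifolds $E(\alpha)$.

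Every diffeomorphism of $S^1\times S^2$ extends over $S^1\times D^3$. Thus the exterior of $S_\alpha$ determines $E(\alpha)$. Finally, if $S_\alpha$ were contained in a 4-ball, then $E(\alpha)$ would have $X(E)=E(\gamma)\#\SxS$ as a connected summand. So would its cover, which is impossible. \hfill$\square$

\subsection{Proof of Theorem \ref{A}}
The argument has five steps. The first two construct, for each $m\geq1$, a manifold $E_m$ of signature $-1$ that satisfies the hypotheses of Theorem \ref{B}. The third identifies $X(E_m)$, the fourth proves topological unknottedness, and the fifth assembles the results.

\medskip
\noindent\textbf{Step 1: the manifold $E_m$ for $m=2h+1$.}
Let $V$ be the exterior of $F\subset Z_h$, and fix an identification $\partial V=F\times S^1$. View $F$ as a connected sum of two tori. On each torus take the reflection that exchanges the two coordinates, and form the sum at fixed points. This gives an orientation-reversing involution $\iota$ of $F$ whose fixed set is a single circle $\kappa$. After conjugating $\iota$, we may assume that it reverses the area form and that
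\begin{equation}\label{iota}
\iota_*c_i=d_i,\qquad\iota_*d_i=c_i,\qquad[\kappa]=c_1+d_1+c_2+d_2
\end{equation}
in $H_1(F)$. Let $V'$ be a second copy of $V$, and set
\[
\widetilde N=V\cup\big(F\times S^1\times[-1,1]\big)\cup V' .
\]
Here $V$ is attached by the identity and $V'$ by $\iota\times\mathrm{id}$. This is the symplectic sum of $(Z_h,\omega)$ and $(Z_h,-\omega)$ along $F$ \cite{Gompf}. The torus $L=\kappa\times S^1\times\{0\}$ is Lagrangian, and its Lagrangian framing is the product framing.

The map $(w,\phi,s)\mapsto(\iota w,\phi,-s)$ extends to an orientation-preserving involution of $\widetilde N$ that exchanges $V$ and $V'$. Its fixed set is $L$. Let $\widetilde E$ be an invariant exterior of $L$, and let $E_m$ be its quotient.

Let $F'$ be the exterior of $\kappa$ in $F$, which is connected. Up to homotopy, $\widetilde E$ is the union of $V$ and $V'$ along $F'\times S^1$. The subgroup $H_1(F')=\kappa^\perp\subset H_1(F)$ has basis
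\begin{equation}\label{basis}
c_1+d_1,\qquad c_2+d_2,\qquad c_1-c_2 .
\end{equation}
It surjects onto $H_1(V)$ and onto $H_1(V')$. So $\pi_1F'$ surjects onto $\pi_1V$ and onto $\pi_1V'$. By the Seifert--van Kampen theorem, $\pi_1\widetilde E$ is a quotient of $\pi_1V$, and hence is nilpotent.

Write $\bar c_1,\bar c_2$ for the basis of $H_1(V')$. The circle factor is nullhomologous on both sides. By (\ref{iota}), the classes (\ref{basis}) give the relations $c_1=\bar c_1$, $c_2=\bar c_2$ and $c_1=c_2$. Therefore $\pi_1\widetilde E\cong\Z$, generated by $g=c_1=c_2$.

The push-off of $\kappa$ represents $2g\neq0$. The annulus $c_1\times\{pt\}\times[-1,1]$ has algebraic intersection $\pm1$ with $L$, and its ends represent $g$ and $0$. So the meridian of $L$ represents $\pm g$. This meridian double covers a loop $\gamma\subset\partial E_m$. Then $\gamma^2$ generates the index two subgroup $\pi_1\widetilde E$, which does not contain $\gamma$. It follows that $\gamma$ generates $\pi_1E_m\cong\Z$. Thus $E_m$ satisfies the hypotheses of Theorem \ref{B}.

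We record a second description:
\begin{equation}\label{Y}
E_m=V\cup(S^1\times Y).
\end{equation}
Here $Y$ is obtained from $F\times I$ by attaching, along $F'\times\{1\}$, the twisted $I$-bundle $\mathcal B$ over the punctured Klein bottle $F'/\iota$. In particular, $Y$ is built from $F\times I$ with one 1-handle and two 2-handles. Its torus boundary is the union of an annulus in $F\times\{1\}$ and the vertical boundary of $\mathcal B$. The loop $\gamma$ crosses each of these annuli once. Filling $Y$ along $\gamma$ therefore gives a copy of $\mathcal B$, which is a handlebody of genus two.

By Lemmas \ref{twin}, \ref{circle}(a) and \ref{star}, applied to the nullhomotopic circle factor in $E_m(\gamma)=V\cup(S^1\times\mathcal B)$,
\begin{equation}\label{odd}
X(E_{2h+1})\cong E_{2h+1}(\gamma)\#\SxS\cong Z_h^* .
\end{equation}

\medskip
\noindent\textbf{Step 2: the manifold $E_m$ for $m=2h$.}
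Let $E_{2h}$ be the exterior of the Lagrangian torus $T_1$ in $\mathcal A_h^{234}$. By Lemma \ref{groups} it is admissible, and the push-off of $v\subset T_1$ generates its fundamental group. So Theorem \ref{B} applies with the trivial cover.

\medskip
\noindent\textbf{Step 3: $X(E_m)\cong R_m$.}
We use induction on $m$. The case $m=1$ is (\ref{odd}) together with Lemma \ref{base}.

Suppose first that $Z_{h-1}^*\cong X(E_{2h-1})\cong R_{2h-1}$. We have $E_{2h}(v)=Z_{h-1}\#_FW'$, where $W'$ is obtained from $W^{234}$ by refilling $T_1$ along $v$. In $\pi_1W'$ we have $v=1$. By (\ref{table}) this kills $\mu_2$ and $\mu_3$, hence $u$ and $c_1$, and then $\mu_4$ and $c_2$.

The manifold $X(E_{2h})$ results from surgery on the nullhomotopic meridian of the neck in $E_{2h}(v)$. By Lemma \ref{circle}(b), it is obtained from $Z_{h-1}\#W'$ by surgery on four loops. The two loops coming from $c_1$ and $c_2$ are homotopic into $Z_{h-1}$, and surgery on them makes that summand simply connected. The other two are then homotopic into $W'$. Hence
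\begin{equation}\label{split}
X(E_{2h})\cong Z_{h-1}^*\#W'_{d_1,d_2}\cong R_1\#W'_{d_1,d_2}\#(2h-2)(\SxS).
\end{equation}

Surgery on $d_1$ and $d_2$ kills all four meridians in (\ref{table}). So in $(W\#\CPb)_{d_1,d_2}$, after Luttinger surgery on any three tori, the exterior of the fourth torus $T_i$ is admissible, with fundamental group generated by $\ell_i$. Applying Lemma \ref{twin} to $T_1$ and then to $T_4$ gives
\[
R_1\#W'_{d_1,d_2}\cong R_1\#W^{1234}_{d_1,d_2}\cong(W^{123}\#\CPb)_{d_1,d_2,c_2}.
\]

A Luttinger surgery on a torus in $c_i\times T^2$ or $c_i'\times T^2$ amounts to cutting along that 3-torus and regluing by a transvection in the direction of the surgery curve. For $T_2$ the transvection acts only on the factor $T^2$. So the part of $W^{123}$ over an annulus around $c_2$ is still $c_2\times(T^2\times I)$.

Apply Lemma \ref{circle}(c) to this part, with the loops $c_2$ and $d_2$. The manifold $\widehat N$ in that lemma is $\widehat W\#\CPb$, where $\widehat W$ is the 4-torus with the surgeries on $T_1$ and $T_3$. Thus $\widehat W$ is the mapping torus of the composition $\Psi'$ of the transvections $u\mapsto u\pm v$ and $v\mapsto v\pm c_1$. In the basis $u,\ (\Psi'-1)u,\ (\Psi'-1)^2u$, the map $\Psi'$ is $\Psi$. So $\widehat W\cong\pm N_\Psi$.

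We conclude that $R_1\#W'_{d_1,d_2}$ is obtained from $\pm N_\Psi\#\CPb$ by surgery on three loops. These generate the first homology, since the result is simply connected. By Lemmas \ref{star} and \ref{base} the result is $R_2$. Now (\ref{split}) gives $X(E_{2h})\cong R_{2h}$.

To pass from $2h$ to $2h+1$, use (\ref{group}). It shows that the exterior of $T_3$ in $(\mathcal A_h^{12})_{c_2}$ is admissible, with fundamental group generated by $c_1$. Applying Lemma \ref{twin} to $T_3$, to $T_4$ and to $T_1$ in turn, we obtain
\begin{align*}
Z_h^*=(\mathcal A_h^{12})_{c_2,c_1}&\cong(\mathcal A_h^{123})_{c_2}\#\SxS\\
&\cong\mathcal A_h^{1234}\#2(\SxS)\cong X(E_{2h})\#\SxS\cong R_{2h+1}.
\end{align*}
By (\ref{odd}), this completes the induction.

\medskip
\noindent\textbf{Step 4: for some primitive $\alpha\in K$, the form $\lambda_{E_m(\alpha)}$ is extended.}
By Step 3, each $E_m(\alpha)$ has $b_2=2m+1$ and signature $-1$. For $m\geq3$ the assertion follows from (T1).

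Let $m=1$, and let $\alpha$ be the circle factor in (\ref{Y}). Attaching $D^2\times Y$ to $Z_0\times I$ along $D^2\times F$ gives a cobordism from $Z_0$ to $E_1(\alpha)$ with one 1-handle and two 2-handles. So $E_1(\alpha)$ is obtained from $Z_0\#S^1\times S^3$ by surgery on two loops. The complement of the two belt spheres has fundamental group $\pi_1N_\Psi*\Z$.

Consider the surjection from this group to $\pi_1E_1(\alpha)=\Z$. By Step 1 it sends $c_1$ and $c_2$ to $2$, for a suitable choice of generator. Since $[c_1]=a$ and $[c_2]=a+e_1$, its restriction to $\pi_1N_\Psi$ is twice the class of the fibration over the circle. It is therefore odd on the generator of the free factor. The Mayer--Vietoris sequence shows that the first homology of the complement with $\Lambda$-coefficients is
\[
\Lambda\oplus H_1(N_\Psi;\Lambda)\cong\Lambda\oplus\Lambda^3/(t^2-\Psi^{\pm1})\Lambda^3 .
\]
This module has rank one and projective dimension one. Lemma \ref{isotropic} applies to the belt spheres, with $k=2$ and $r=1$.

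Let $m=2$ and $\alpha=\mu_1$, so that $E_2(\alpha)=\mathcal A_1^{234}$. This manifold contains the disjoint surfaces $F$ and $D=d_1\times u'$, where $u'$ is parallel to $u$. Both have square zero, and their fundamental groups map trivially. We claim that their complement has fundamental group $\Z$.

The product of $F_0$ with the based loop $u$ misses $D$. So $u$ still commutes with the image of $\Gamma$, as in Lemma \ref{groups}. Hence $\mu_4=1$ and $c_2=1$. The image of $\Gamma$ is then cyclic, so $d_1=1$. The product of the based loops $d_1$ and $v$ misses $D$, which gives $\mu_3=1$ and $c_1=1$. Finally, the product of the based loops $c_1$ and $v$ meets $D$ once and misses the surgery tori. So the meridian of $D$ is conjugate to $[c_1,v]^{\pm1}=1$. The claim now follows from Lemma \ref{groups}, and Lemma \ref{isotropic} applies with $k=2$ and $r=0$.

\medskip
\noindent\textbf{Step 5: conclusion.}
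After reversing orientation if necessary, we may assume $m<n$. Take $\alpha$ as in Step 4. By Lemma \ref{transfer} and (T2), the sphere $S_\beta\subset R_m$ is topologically unknotted for every primitive $\beta\equiv\alpha$ modulo $2K$. The nonzero homomorphism $p$ is unbounded on this set of classes.

The manifold $E=E_m\#(n-m-1)\CPb$ also satisfies the hypotheses of Theorem \ref{B}, since we can blow up the symplectic manifold away from the Lagrangian torus. We have $X(E)\cong m\CP\#n\CPb$, and the spheres $S_\beta$ remain topologically unknotted there. Statement $(\ast)$ of Section \ref{proofB} provides an infinite subset with all the smooth properties claimed. Surgery along a topologically unknotted sphere in $X$ gives a manifold homeomorphic to $X\#S^1\times S^3$. \hfill$\square$

\begin{remark}
The blow-up in Lemma \ref{block} is the only source of signature in the construction. It is needed to give the surface $F$ square zero. Reaching $b_2=2$ by this approach would require a manifold $E$ with $\chi(E)=2$ and signature zero, having a cover as in Theorem \ref{B}. We have not been able to construct one.
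\end{remark}

\end{document}
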